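\documentclass[a4paper,11pt]{article}

\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem*}{Problem}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\title{A computer-free proof of Radu's theorem on a residually non-Desarguesian $\tilde{A}_2$-building}
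\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Radu found by computer a vertex-regular lattice in an $\tilde{A}_2$-building whose residue planes are Hughes planes of order~$9$. We prove his theorem by hand, including the statements on the derived subgroup of the lattice and on the full automorphism group of the building. The proof rests on a twisted action of $Q_8\times\Sym(3)$, which reduces the triangle presentation to nine formulas.
\end{abstract}

\tableofcontents

\section{Introduction}

In a building of type $\tilde{A}_2$, the link of each vertex is the incidence graph of a projective plane, called the \textbf{residue plane} at that vertex. Ronan's free construction \cite{Ronan} shows that non-Desarguesian residue planes occur, but it does not produce group actions. The following two challenges, from \cite[p.~124]{Kantor} and \cite[Question~6.12]{Howie}, ask for such actions. We paraphrase them in the language of buildings.

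\begin{problem*}[Kantor, 1986]
Find a cocompact lattice in an $\tilde{A}_2$-building whose residue planes are finite and non-Desarguesian.
\end{problem*}

\begin{question*}[Howie, 1989]
Can such a lattice be type-rotating and simply transitive on vertices?
\end{question*}

Radu \cite{Radu} settled both with the following result.

\begin{theorem}[Radu]\label{maintheorem}
There are an $\tilde{A}_2$-building $\Delta$ and a subgroup $\Gamma\leq\Aut(\Delta)$ for which the following hold.
\begin{enumerate}
\item[(1)] The residue plane at every vertex is the Hughes plane of order~$9$.
\item[(2)] $\Gamma$ is simply transitive on the vertices.
\item[(3)] $\Gamma$ is type-rotating: it acts on the set $\Z/3\Z$ of types by translations.
\item[(4)] The type-preserving subgroup $\Gamma^0$, of index~$3$ in $\Gamma$, has no torsion.
\item[(5)] $[\Gamma,\Gamma]$ is perfect, and $\Gamma/[\Gamma,\Gamma]\cong\mathbf{C}_2\times\mathbf{C}_3$.
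\item[(6)] The vertices of $\Delta$ are partitioned by infinitely many disjoint, mutually isomorphic sub-buildings with residue planes $\mathrm{PG}(2,3)$.
\item[(7)] Vertex stabilizers in $\Aut(\Delta)$ have order~$96$. Thus $[\Aut(\Delta):\Gamma]=96$, and $\Aut(\Delta)$ is discrete.
\end{enumerate}
\end{theorem}

In \cite{Radu}, the group is given by a table of $314$ relations, found by a computer search and checked against an incidence table of the plane. Statements (5) and (7) are obtained with GAP, the latter using programs and results of Steger. We know of no other proof.

The proof given here needs no machine. The relations are the orbits of the nine families of triples in Table~\ref{table:triples}. The same symmetry turns (5) into a short calculation in a group ring and supplies the automorphisms counted in (7). A geometric argument shows that there are no others.

The example remains Radu's: we read our triples off his tables, after a change of coordinates, although no step of the proof depends on those tables. The Baer subplane behind (6), the index~$2$ subgroup behind (5), and the idea of bounding the stabilizer by restricting to the Baer subplane also come from \cite{Radu}. What we add is the closed description and the proofs. Triangle presentations with many symmetries have been used for Desarguesian planes by Herron \cite{Herron} and Lou\'e \cite{Loue}. Their symmetries act in the same way on the three entries of a triple, whereas ours act on them in three different ways.

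\section{Previous work on the subject}\label{section:previous}

We recall the correspondence of Cartwright, Mantero, Steger and Zappa, which reduces the construction of $\Delta$ to a finite problem.

\subsection{Triangle presentations}

\begin{definition}
Let $\Pi$ be a finite projective plane with point set $P$ and line set $L$, and let $\lambda\colon P\to L$ be a bijection. A \textbf{triangle presentation} compatible with $\lambda$ is a set $\T\subseteq P^3$, closed under cyclic rotation, such that $(p,p',p'')\mapsto(p',\lambda(p))$ is a bijection from $\T$ onto the set of flags of $\Pi$.
\end{definition}

\begin{theorem}[{\cite[Theorem~3.4]{CMSZ}}]\label{theorem:CMSZ}
Let $\T$ be a triangle presentation compatible with $\lambda$, and let
\[\Gamma=\langle \gamma_p\ (p\in P)\mid \gamma_p\gamma_{p'}\gamma_{p''}=1 \text{ for } (p,p',p'')\in\T\rangle .\]
The Cayley graph of $\Gamma$ is the $1$-skeleton of an $\tilde{A}_2$-building $\Delta$, with chambers $\{\gamma,\gamma\gamma_p,\gamma\gamma_p\gamma_{p'}\}$ for $\gamma\in\Gamma$ and $(p,p',p'')\in\T$. Types are given by the homomorphism $\Gamma\to\Z/3\Z$ sending each $\gamma_p$ to $1$. Every residue plane is identified with $\Pi$, the edge from $\gamma$ to $\gamma\gamma_p$ being the point $p$ at its origin and the line $\lambda(p)$ at its end.
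\end{theorem}

\subsection{The quotient complex}\label{subsection:complex}

A type-preserving automorphism that stabilizes a simplex fixes its vertices. So $\Gamma^0$ acts freely on $\Delta$, and $\Delta$ is the universal cover of $\C=\Gamma^0\backslash\Delta$. The complex $\C$ has vertex set $\Z/3\Z$, an edge $(p,n)$ from $n$ to $n+1$ for each $p\in P$ and each $n$, and a triangle with sides $(p,0)$, $(p',1)$, $(p'',2)$ for each $(p,p',p'')\in\T$. We give $\Delta$ its usual CAT(0) metric, in which chambers are equilateral triangles.

\section{The strategy}\label{section:strategy}

We describe the Hughes plane so that a group $S$ of $48$ collineations is visible. This group has only $31$ orbits of flags, and we will construct a triangle presentation one orbit at a time.

\subsection{The Hughes plane}\label{subsection:plane}

Let $Q=\{\pm1,\pm i,\pm j,\pm k\}$ be the quaternion group. Write $n_0=i$, $n_1=j$, $n_2=k$, with indices in $\F_3$, so that $n_\nu n_{\nu+1}=n_{\nu+2}$. Make $R=Q\cup\{0\}$ an $\F_3$-vector space with basis $1,i$ by setting $n_\nu=i+\nu$. Left multiplication by $Q$ is then linear, and $R$ is the nearfield of order~$9$.

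Let $\Pi_0\cong\mathrm{PG}(2,3)$ be the projective completion of the affine plane $R$. Its points are $0$, the elements $g\in Q$, and the four directions $[g]=[-g]$. Its lines are
\[\ell_\infty=\{[1],[i],[j],[k]\},\qquad \ell_{[g]}=\{[g],0,g,-g\},\qquad \ell_g=\{[g],gi,gj,gk\}.\]

A set of four elements has three \textbf{pairings}, that is, partitions into two pairs. A \textbf{colouring} of the set is a bijection from its pairings to $\F_3$.

\begin{definition}\label{definition:plane}
The geometry $\Pi$ consists of the points and lines of $\Pi_0$, called \textbf{inner}, together with the following \textbf{outer} ones.
\begin{itemize}
\item An outer point is an inner line $\ell$ with a colouring of its four points. It lies on $\ell$ and on no other inner line.
\item An outer line is an inner point $p$ with a colouring of its pencil of four lines. It contains $p$ and no other inner point.
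\end{itemize}
The outer point lies on the outer line if $p\notin\ell$ and the perspectivity from $\ell$ to the pencil of $p$ matches the two colourings.
\end{definition}

This is the Hughes plane of order~$9$, and $\Pi_0$ is its standard Baer subplane. The translation from the nearfield definition is given in Appendix~\ref{appendix}. We claim no novelty for the model; for the synthetic study of this plane, see \cite{Denniston,RK}. Two classical facts will be needed.

\begin{enumerate}
\item[(H1)] Every collineation of $\Pi$ preserves $\Pi_0$ (Zappa and Rosati; see \cite[5.4.1]{Dembowski}).
\item[(H2)] A collineation fixing $\Pi_0$ pointwise and fixing an outer point or line is trivial. Indeed, its fixed elements form a subplane of order greater than $3$, while a proper subplane of order $q$ satisfies $q^2\leq 9$ by Bruck's theorem \cite[Theorem~3.7]{HP}.
\end{enumerate}

\subsection{Coordinates}

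Let $K=\Sym(\F_3)$, with identity $e$ and generators $r\colon\mu\mapsto\mu+1$ and $t\colon\mu\mapsto-\mu$. We number pairings by $\mu\in\F_3$ as follows, where $g\in Q$.
\begin{itemize}
\item Pairing $\mu$ matches $[g]$ with $[gn_\mu]$ on $\ell_\infty$, with $gn_\mu$ on $\ell_g$, and with $\mu g$ on $\ell_{[g]}$.
\item The pencils of $0$ and of $g$ are numbered by intersecting with $\ell_\infty$. In the pencil of $[g]$, pairing $\mu$ matches $\ell_\infty$ with the line through $\mu gi$.
\end{itemize}
Colourings are now elements $\kappa\in K$. We denote the outer points on $\ell_\infty$, $\ell_{[g]}$, $\ell_g$ by $m(\kappa)$, $a(g,\kappa)$, $x(g,\kappa)$, and the outer lines through $0$, $[g]$, $g$ by $M(\kappa)$, $A(g,\kappa)$, $X(g,\kappa)$. The numberings for $\ell_{[g]}$ and $[g]$ depend on the sign of $g$, so that
\[a(-g,\kappa)=a(g,\kappa t),\qquad A(-g,\kappa)=A(g,\kappa t).\]

The group $S=Q\times K$ acts faithfully on $\Pi$: the factor $Q$ acts linearly on $R$, and $K$ permutes the colours. In coordinates, $S$ multiplies the labels $g$ and $\kappa$ on the left. We regard $Q$ and $K$ as subgroups of $S$, and write $z$ for $(-1,e)$. The stabilizers of points are
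\begin{equation}\label{eq:stab}
\begin{array}{cccccc}
0&[g]&g&m(\kappa)&a(g,\kappa)&x(g,\kappa)\\ \hline
S&\langle z\rangle\times K&K&Q&\langle z\kappa t\kappa^{-1}\rangle&1
\end{array}
\end{equation}
and the lines $\ell_\infty,\ell_{[g]},\ell_g,M(\kappa),A(g,\kappa),X(g,\kappa)$ have the same stabilizers, in this order. Put $M=M(e)$, $A=A(1,e)$ and $X=X(1,e)$.

\begin{lemma}\label{lemma:flags}
The group $S$ has $31$ orbits on the flags of $\Pi$. They are represented by the following points on the following lines, where $\nu$ ranges over $\F_3$:
\[\begin{array}{l|l}
\ell_\infty & [1],\ \ m(e)\\
\ell_{[1]} & [1],\ \ 0,\ \ 1,\ \ a(1,e)\\
\ell_1 & [1],\ \ n_\nu,\ \ x(1,e)\\
M & 0,\ \ m(e),\ \ x(1,e)\\
A & [1],\ \ a(n_\nu,e),\ \ x(n_\nu,r^{-\nu})\\
X & 1,\ \ m(e),\ \ x(1,r^{-1}),\ \ x(-1,r),\ \ a(n_\nu,r^{\nu}),\ \ x(n_\nu,r^{-\nu}t)
\end{array}\]
\end{lemma}

\begin{proof}
The six lines represent the orbits of lines, so we must list the points of each one modulo its stabilizer. The first three rows are immediate. An outer point with colouring $\kappa$ lies on $M$, $A$ or $X$ exactly when the relevant perspectivity takes pairing $\mu$ to pairing $\kappa(\mu)$ for all $\mu$. We will use that the affine points $n_\nu n_\mu$ of $\ell_{n_\nu}$ are $-1$, $n_{\nu+2}$, $-n_{\nu+1}$ for $\mu=\nu,\nu+1,\nu+2$.

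Projection from $0$ preserves the numbers of the pairings. So the outer points of $M$ are $m(e)$ and the points $x(g,e)$.

In the pencil of $[1]$, the line through an affine point is numbered by the coefficient of $i$ in that point. This coefficient is $\mu$ for $\mu n_\nu$, and $\mu-\nu$ for $n_\nu n_\mu$. So $A$ contains $a(n_\nu,e)$ and $x(n_\nu,r^{-\nu})$. Its other three outer points are the images of the latter under $zt$.

Projection from $1$ to $\ell_\infty$ is $y\mapsto[y-1]$. It sends $\pm n_\mu$ to $[n_{\mu\mp1}]$, which gives $x(1,r^{-1})$ and $x(-1,r)$. Next, the pairings $\nu,\nu+1,\nu+2$ of $\ell_\infty$ match $[n_\nu]$ with $[1],[n_{\nu+2}],[n_{\nu+1}]$. These are the projections of $0,n_\nu,-n_\nu$, so $\kappa(\mu)=\mu+\nu$ on $\ell_{[n_\nu]}$. They are also the projections of $n_\nu n_\mu$ for $\mu=\nu,\nu+2,\nu+1$, so $\kappa(\mu)=-\mu-\nu$ on $\ell_{n_\nu}$. Together with $m(e)$, this gives the nine outer points of $X$.
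\end{proof}

\section{The building and its lattice}\label{section:result}

We now define the triangle presentation, which gives (1)--(3) of Theorem~\ref{maintheorem}, and then prove (4)--(7) in turn.

\subsection{Description}

Let $\omega$ be the automorphism of $S$ that sends $n_\nu$ to $n_{\nu+1}$ and fixes $K$ pointwise. Define a bijection $\lambda$ from points to lines by
\begin{align*}
\lambda(0)&=\ell_\infty, & \lambda([g])&=\ell_{[\omega(g)j]}, & \lambda(g)&=\ell_{\omega(g)},\\
\lambda(m(\kappa))&=M(\kappa r), & \lambda(a(g,\kappa))&=A(\omega(g),\kappa), & \lambda(x(g,\kappa))&=X(\omega(g),\kappa r^{-1}).
\end{align*}
It satisfies $\lambda(\sigma p)=\omega(\sigma)\lambda(p)$ for $\sigma\in S$. Let $S$ act on triples of points by
\[\sigma\cdot(p,p',p'')=(\sigma p,\ \omega(\sigma)p',\ \omega^2(\sigma)p''),\]
and let $\T$ be the union of the orbits of the triples in Table~\ref{table:triples} and of their cyclic rotations.

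\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{l|l|lll}
 & $(p,p',p'')$ & $p'\in\lambda(p)$ & $p''\in\lambda(p')$ & $p\in\lambda(p'')$\\ \hline
$T_1$ & $(0,[k],[k])$ & $[1]\in\ell_\infty$ & $[1]\in\ell_{[1]}$ & $0\in\ell_{[1]}$\\
$T_2$ & $([j],i,i)$ & $1\in\ell_{[1]}$ & $n_2\in\ell_1$ & $[1]\in\ell_1$\\
$T_3^\nu$ & $(n_\nu,n_\nu,n_\nu)$, \ $\nu\neq0$ & $n_{\nu+2}\in\ell_1$ & &\\
$T_4$ & $(0,m(e),m(r))$ & $m(e)\in\ell_\infty$ & $m(e)\in M$ & $0\in M$\\
$T_5$ & $([j],a(i,e),a(i,e))$ & $a(1,e)\in\ell_{[1]}$ & $a(n_2,e)\in A$ & $[1]\in A$\\
$T_6^\nu$ & $(a(n_\nu,e),a(n_\nu,e),a(n_\nu,e))$, \ $\nu\neq0$ & $a(n_{\nu+2},e)\in A$ & &\\
$T_7$ & $(1,x(1,e),x(1,r))$ & $x(1,e)\in\ell_1$ & $x(1,r^{-1})\in X$ & $1\in X$\\
$T_8$ & $(m(r^{-1}),x(1,e),x(-1,e))$ & $x(1,e)\in M$ & $x(-1,r)\in X$ & $m(e)\in X$\\
$T_9^\nu$ & $(a(1,e),x(n_\nu,r^{-\nu}),x(n_\nu,tr^{-\nu}))$ & $x(n_\nu,r^{-\nu})\in A$ & $x(n_{\nu+2},r^{-\nu-2}t)\in X$ & $a(n_{\nu+1},r^{\nu+1})\in X$
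\end{tabular}
\caption{The basic triples, with the $S$-orbits of their flags. A constant triple has only one flag.}
\label{table:triples}
\end{table}

\begin{proposition}\label{proposition:T}
The set $\T$ is a triangle presentation compatible with $\lambda$.
\end{proposition}

\begin{proof}
Rotating $\sigma\cdot(p,p',p'')$ gives $\omega(\sigma)\cdot(p',p'',p)$, so $\T$ is closed under rotation. Also, acting on a triple by $\sigma$ acts on the pair $(p',\lambda(p))$ by $\omega(\sigma)$.

The last three columns of the table are obtained by applying $\lambda$ and then moving the line to one of the six lines of Lemma~\ref{lemma:flags}. For instance, take $T_9^\nu$. Here $\lambda(p')=X(n_{\nu+1},r^{-\nu-1})$. The element $(n_{\nu+1}^{-1},r^{\nu+1})$ moves this line to $X$, and moves $p''$ to $x(n_{\nu+2},r^{-\nu-2}t)$. Likewise $\lambda(p'')=X(n_{\nu+1},tr^{-\nu-1})$. The element $(n_{\nu+1}^{-1},r^{\nu+1}t)$ moves this line to $X$, and moves $p=a(-1,t)$ to $a(n_{\nu+1},r^{\nu+1})$.

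Each of the $31$ representatives of Lemma~\ref{lemma:flags} appears exactly once in the table. Hence $(p,p',p'')\mapsto(p',\lambda(p))$ maps $\T$ onto the flags and is bijective on orbits. Finally, the stabilizers \eqref{eq:stab} are $\omega$-invariant, and in each basic triple an element of $S$ fixing two of the entries fixes the third. So the map is injective on each orbit.
\end{proof}

Let $\Gamma$ and $\Delta$ be given by Theorem~\ref{theorem:CMSZ}. Statements (1), (2) and (3) hold.

Since $\T$ is $S$-invariant, $S$ acts on the complex $\C$ by
\begin{equation}\label{eq:action}
\sigma(p,n)=(\omega^n(\sigma)p,\ n).
\end{equation}
Since $\lambda$ takes inner points to inner lines, an edge of $\Delta$ is inner at its origin if and only if it is inner at its end. We may thus speak of inner and outer edges. By Table~\ref{table:triples}, no chamber has exactly two inner edges.

\subsection{Torsion in \texorpdfstring{$\Gamma$}{Gamma}}

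A finite group of isometries of a complete CAT(0) space has a fixed point \cite[II.2.8]{BH}. As $\Gamma^0$ acts freely on $\Delta$, it is torsion-free. This standard argument proves (4).

\subsection{A perfect subgroup of \texorpdfstring{$\Gamma$}{Gamma}}

Put $f(p)=-1$ if $p$ has the form $x(g,\kappa)$, and $f(p)=1$ otherwise. Each triple of $\T$ has zero or two entries of that form. So $\gamma_p\mapsto(1,f(p))$ defines a surjection $\Gamma\to\Z/3\Z\times\{\pm1\}$. Let $N$ be its kernel. If $N$ is perfect, then $N=[N,N]\leq[\Gamma,\Gamma]\leq N$, so (5) follows from the next result.

\begin{proposition}
The group $N$ is perfect.
\end{proposition}

\begin{proof}
The complex $Y=N\backslash\Delta$ is a connected double cover of $\C$ with fundamental group $N$. It has six vertices $(n,\eta)$, and edges $(p,n,\eta)$ from $(n,\eta)$ to $(n+1,f(p)\eta)$. Let $B$ be the group of integral $1$-chains of $Y$ modulo boundaries. The boundary map gives an exact sequence
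\[0\to N/[N,N]\to B\to\Z^5\to0,\]
so it is enough to generate $B$ by five elements.

Let $G$ be the group acting on $Y$ that is generated by $S$, acting as in \eqref{eq:action}, by $w\colon n\mapsto n+1$, and by $\varepsilon\colon\eta\mapsto-\eta$. The elements $\varepsilon$ and $z$ are central, and $w\sigma w^{-1}=\omega^{-1}(\sigma)$ for $\sigma\in S$. In particular $w$ commutes with $K$, and the subgroups $Q$ and $\langle z\rangle\times K$ are normal in $G$. Put $\theta=\varepsilon w$, an element of order~$6$.

Let $\bd,\bu,\bm,\ba,\bx\in B$ be the classes of the edges $(p,0,1)$ for $p=[j]$, $1$, $m(e)$, $a(1,e)$, $x(1,e)$. The triples $T_2,T_5$, then $T_3^1,T_6^1$, then $T_7,T_8,T_9^\nu$ give the following relations in the $\Z G$-module $B$:
\begin{align}
(w+w^2)\,i\bu&=-\bd=(w+w^2)\,i\ba,\label{eq:R1}\\
(1+w+w^2)\,j\bu&=0=(1+w+w^2)\,j\ba,\label{eq:R2}\\
\bu&=-w(1+\theta r)\,\bx,\label{eq:R3}\\
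r^{-1}\bm&=-w(1+\theta z)\,\bx,\label{eq:R4}\\
\ba&=-w(1+\theta t)\,n_\nu r^{-\nu}\bx\qquad(\nu\in\F_3).\label{eq:R5}
\end{align}
With $T_1$, which expresses the edge $(0,0,1)$ in terms of $\bd$, they show that $B=\Z G\,\bx$. Let $U=\Z G\,\bu$. We prove in four steps that $S$ fixes $\bx$.

\medskip\noindent
\textit{Step 1: $\ba=\bu$, and $\langle z\rangle\times K$ acts trivially on $U$.}
Put $\bb=\ba-\bu$. By \eqref{eq:R1}, $wi\bb=-i\bb$. Since $w^3=1$, we get $2\bb=0$ and $wi\bb=i\bb$. So the $\langle Q,w\rangle$-module $D$ generated by $\bb$ is a finite $2$-group. In its $Q$-coinvariants we have $w\bb=\bb$, hence $3\bb=0$ by \eqref{eq:R2}, hence $\bb=0$. But a nonzero finite $2$-group has nonzero coinvariants under any $2$-group. Thus $D=0$. Now $\bu=\ba$ is fixed both by $K$ and by $zt$, so it is fixed by the normal subgroup $\langle z\rangle\times K$.

\medskip\noindent
\textit{Step 2: in $B/U$, the group $S$ fixes $\bx$, and $\theta\bx=-\bx$.}
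We work modulo $U$. By \eqref{eq:R3}, $\theta r\bx=-\bx$. Cubing gives $\varepsilon\bx=-\bx$, and so $wr\bx=\bx$. By \eqref{eq:R5}, $wt$ fixes $\by_\nu=n_\nu r^{-\nu}\bx$. As $w$ and $t$ commute and have coprime orders, both fix $\by_\nu$. Hence $\bx$ is fixed by the three involutions $r^\nu tr^{-\nu}$, and so by $K$. It follows that $w$ fixes $\bx$ and each $n_\nu\bx$. Therefore $\bx$ is fixed by the elements $n_\nu^{-1}wn_\nu w^{-1}=n_\nu^{-1}n_{\nu-1}$, which generate $Q$.

\medskip\noindent
\textit{Step 3: $S$ acts trivially on $U$.}
For $q\in Q$ we have $(q-1)(r-z)\bx=(r-z)(q-1)\bx=0$, by Steps 1 and~2. So $Q$ fixes $(r-z)\bx$. It also fixes $\bm$, and the $Q$-fixed elements form a submodule. By \eqref{eq:R3} and \eqref{eq:R4}, $\bu=r^{-1}\bm-w\theta(r-z)\bx$ lies in this submodule.

\medskip\noindent
\textit{Step 4: $S$ fixes $\bx$.}
By Steps 2 and 3, $\varphi(\sigma)=(\sigma-1)\bx$ defines a homomorphism $S\to U$. It factors through $S/[S,S]\cong\mathbf{C}_2^3$, so $2\varphi=0$ and $\varphi(r)=0$. Since $\theta\bx\equiv-\bx$ modulo $U$, we have
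\[\theta\varphi(\sigma)=(\omega^{-1}(\sigma)-1)\,\theta\bx=\varphi(\omega^{-1}(\sigma)).\]
Equating the right-hand sides of \eqref{eq:R3} and \eqref{eq:R5} now gives
\[0=\varphi(n_\nu)+\theta\varphi(tn_\nu)=\varphi(n_\nu)+\varphi(t)+\varphi(n_{\nu-1})=\varphi(t)+\varphi(n_{\nu+1}).\]
Thus $\varphi(i)=\varphi(j)=\varphi(k)=\varphi(t)$. As $k=ij$, this common value is $0$.

\medskip
Consequently $B$ is generated as a group by $\bx,\theta\bx,\dots,\theta^5\bx$. The sum of these six elements is $(1+w+w^2)(1+\theta)\bx$, which vanishes by \eqref{eq:R2} and \eqref{eq:R3}. So five of them suffice.
\end{proof}

\subsection{Partition of \texorpdfstring{$\Delta$}{Delta} into sub-buildings}

No triple of $\T$ has exactly two inner entries, so the triples with three inner entries form a triangle presentation for $\Pi_0$. Let $\Delta_0$ be its building and $\C_0\subset\C$ its quotient complex.

In a vertex link of $\C$, edges have length $\pi/3$ and there is no circuit of length less than $2\pi$. The link of $\C_0$ is a subgraph of diameter $\pi$, so it contains every geodesic of length less than $\pi$ between two of its points. The inclusion $\C_0\subset\C$ is therefore a local isometry. A local isometry between compact connected non-positively curved spaces lifts to an isometric embedding of universal covers \cite[II.4.14]{BH}. Hence the components of the preimage of $\C_0$ in $\Delta$ are convex copies of $\Delta_0$. They are disjoint and contain all the vertices.

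Let $\Delta'$ be one of them. At a vertex of $\Delta'$, take a chamber whose two edges at that vertex are outer, and a geodesic ray bisecting the angle between them. The ray makes an angle of at least $\pi/6+\pi/3=\pi/2$ with every direction in $\Delta'$, so its distance to $\Delta'$ is unbounded. If there were finitely many components, the stabilizer of $\Delta'$ would have finite index in $\Gamma$, and all of $\Delta$ would lie within bounded distance of $\Delta'$. So there are infinitely many, which proves (6).

\subsection{Automorphism group of \texorpdfstring{$\Delta$}{Delta}}

Let $v$ be the vertex $1\in\Gamma$, and let $\Sigma$ be the group of type-preserving automorphisms of $\Delta$ fixing $v$. The action \eqref{eq:action} lifts to an action of $S$ on $\Delta$ that fixes $v$ and induces the given action on the residue plane at $v$. So $S\leq\Sigma$. We will show that $\Sigma=S$ and that some automorphism fixing $v$ exchanges the types $1$ and $2$. The stabilizer of $v$ then has order $2\cdot48=96$, which is (7).

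Note that type-preserving automorphisms induce collineations between residue planes. By (H1), they take inner edges to inner edges.

\begin{lemma}\label{lemma:rigid}
The group $\Sigma$ acts faithfully on the residue plane at $v$.
\end{lemma}

\begin{proof}
Suppose that $\alpha\in\Sigma$ fixes a vertex $v'$ and all its neighbours, and let $v''$ be joined to $v'$ by an outer edge. In the residue plane at $v''$, the collineation $\alpha$ fixes an outer point and every line through it, or dually. In the first case it fixes the inner point on each of the nine outer lines through that point. These nine points form an affine plane in $\Pi_0$, so $\alpha$ is trivial on $\Pi_0$, and then on $\Pi$ by (H2). The second case is dual. So $\alpha$ fixes all neighbours of $v''$.

Each inner edge lies in a chamber whose other two edges are outer. Hence any two vertices are joined by a path of outer edges, and the lemma follows by induction along such paths.
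\end{proof}

\begin{lemma}\label{lemma:upper}
We have $\Sigma=S$.
\end{lemma}

\begin{proof}
Let $y$ be an outer point, viewed as an edge leaving $v$. At its other end this edge is the outer line $\lambda(y)$, which has exactly one inner point. So it lies in exactly one chamber whose successive edges are $y,p,y'$ with $p$ inner. The edge $y'$ returns to $v$, where it is the outer line $\lambda(y')$. To the inner line through $y$ we associate the inner point on $\lambda(y')$.

The triples $(p,y',y)$ that occur here are the translates of $T_4$, $T_5$ and $T_7$:
\[(0,m(\kappa),m(\kappa r)),\quad ([gj],a(\omega(g)i,\kappa),a(\omega^2(g)i,\kappa)),\quad (g,x(\omega(g),\kappa),x(\omega^2(g),\kappa r)).\]
So our rule defines a bijection $\psi$ from the lines of $\Pi_0$ to its points, namely
\[\psi(\ell_\infty)=0,\qquad\psi(\ell_{[h]})=[hk],\qquad\psi(\ell_h)=h\qquad(h\in Q).\]
By construction, $\psi$ commutes with $\Sigma$.

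The map $\psi$ takes the pencil of $0$ to the line $\ell_\infty$. It takes the pencil of $[h]$ to $\{0,h,-h,[hk]\}$, and the pencil of $h$ to $\{-hi,-hj,-hk,[hk]\}$. Neither of these sets is a line, because $[hk]\neq[h]$. Therefore every $\alpha\in\Sigma$ fixes $0$ and $\psi^{-1}(0)=\ell_\infty$, and acts linearly on $R$.

After multiplying $\alpha$ by an element of $Q$, we may assume that it fixes $1$. It then fixes $\ell_1=\psi^{-1}(1)$, the line $\ell_{[1]}$, the point $[k]=\psi(\ell_{[1]})$, and the point $k=\ell_1\cap\ell_{[k]}$. Since $1,k$ is a basis of $R$, it is trivial on $\Pi_0$. After multiplying by an element of $K$, we may assume that it also fixes $m(e)$. Then $\alpha=1$ by (H2) and Lemma~\ref{lemma:rigid}.
\end{proof}

\begin{lemma}
There is an automorphism of $\Delta$ that fixes $v$ and exchanges the types $1$ and $2$.
\end{lemma}

\begin{proof}
Let $\sigma\mapsto\bar\sigma$ be the involutory automorphism of $S$ that sends $n_\nu$ to $-n_{-\nu}$ and fixes $K$ pointwise. It conjugates $\omega$ to $\omega^{-1}$. Define an involution $\rho$ of the point set by
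\begin{align*}
\rho(0)&=0, & \rho([g])&=[\bar g\,i], & \rho(g)&=\bar g,\\
\rho(m(\kappa))&=m(\kappa tr), & \rho(a(g,\kappa))&=a(\bar g,\kappa t), & \rho(x(g,\kappa))&=x(\bar g,\kappa t).
\end{align*}
Then $\rho(\sigma p)=\bar\sigma\rho(p)$. For a triple $T=(p,p',p'')$, put $T^*=(\rho(p),\rho(p''),\rho(p'))$. We have $(\sigma\cdot T)^*=\bar\sigma\cdot T^*$, and substitution in Table~\ref{table:triples} gives
\[\begin{array}{c|ccccccccc}
T & T_1&T_2&T_3^\nu&T_4&T_5&T_6^\nu&T_7&T_8&T_9^\nu\\ \hline
\rule{0pt}{2.6ex}T^* & T_1&z\cdot T_2&z\cdot T_3^{-\nu}&t\cdot T_4&T_5&T_6^{-\nu}&rt\cdot T_7&zt\cdot T_8&z\cdot T_9^{-\nu}
\end{array}\]
Thus $T\mapsto T^*$ preserves $\T$. It follows that $\gamma_p\mapsto\gamma_{\rho(p)}^{-1}$ defines an automorphism of $\Gamma$. This automorphism preserves the Cayley graph and its chambers, fixes $v$, and negates types.
\end{proof}

This completes the proof of Theorem~\ref{maintheorem}.

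\appendix

\section{The Hughes plane of order 9}\label{appendix}

In the usual definition \cite{Hughes}, \cite[\S5.4]{Dembowski}, the points of the Hughes plane are the nonzero $\xi\in R^3$ modulo left multiplication by $Q$. The lines are the solution sets of the equations
\[\alpha(\xi)+\beta(\xi)\tau=0,\]
where $\tau\in R$ and $\alpha,\beta$ are independent linear forms with coefficients in $\F_3$. We check that this agrees with Definition~\ref{definition:plane}.

The group $\mathrm{GL}(R)$, of order $48$, induces $\Sym(4)$ on the four $1$-dimensional subspaces of $R$. The kernel of its action on their pairings has order $8$ and contains $Q$, so it equals $Q$. Fix a colouring of these four subspaces. For any $2$-dimensional $\F_3$-space $E$, pulling back this colouring gives a bijection between the $Q$-classes of isomorphisms $E\to R$ and the colourings of the set of $1$-dimensional subspaces of $E$.

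Let $W$ be the space of linear forms on $\F_3^3$. Identify the lines and the points of $\Pi_0$ with the $1$- and $2$-dimensional subspaces of $W$, respectively, and view $\xi$ as the linear map $W\to R$, $\alpha\mapsto\alpha(\xi)$. If $\xi$ has rank~$1$, its class is determined by its kernel, an inner point. If $\xi$ has rank~$2$, its kernel is an inner line $\ell$. Taking $E=W/\ell$ shows that its class amounts to a colouring of the points of $\ell$, that is, to an outer point.

If $\tau\in\F_3$, the equation says that $\alpha+\tau\beta\in\ker\xi$, so it describes an inner line. Otherwise, let $p$ be the inner point $\langle\alpha,\beta\rangle$, and define an isomorphism $\eta\colon p\to R$ by $\eta(\beta)=1$ and $\eta(\alpha)=-\tau$. The class $Q\eta$ is a colouring of the pencil of $p$, and every colouring arises in this way. The equation says that $\xi|_p=\beta(\xi)\eta$. Its solutions are the point $p$, for which $\xi|_p=0$, and the points $\xi$ with $\xi|_p\in Q\eta$. The last condition means that $\xi$ has rank~$2$, that its kernel $\ell$ is a complement to $p$, and that the isomorphism $p\to W/\ell$ matches the colourings. This isomorphism induces the perspectivity between the pencil of $p$ and the line $\ell$, so we recover the incidence rule of Definition~\ref{definition:plane}.

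\end{document}
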